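\documentclass[a4paper,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle_{\hat k}}
\newcommand{\ar}[1]{\langle #1\rangle_{\rho}}
\newcommand{\vs}[1]{\mathsf{#1}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Spin susceptibility of the superfluid $^3$He-B in inhomogeneous aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin susceptibility of superfluid $^3$He-B is calculated without assuming that aerogel is homogeneous. For an arbitrary spatial distribution of $s$-wave impurities with phase shifts $\pm\delta_0$ it is obtained at all temperatures as a convergent series built from the zero-field solution. The known formula of the homogeneous model is the special case of constant density. Near the transition an arbitrary nonmagnetic medium is considered. The slope of the susceptibility is shown to be proportional to the heat capacity jump. For $T_c\geq\frac23T_{c0}$ optimal upper and lower bounds on the coefficient are found, which depend only on $T_c/T_{c0}$. At $T_c=0.8T_{c0}$ the coefficient lies between 0.81 and 1.01 of its bulk value, whatever the structure of the aerogel.
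\end{abstract}
\maketitle

Quasiparticle scattering by the strands of silica aerogel breaks the $p$-wave Cooper pairs of $^3$He. In the B-phase this is seen directly in the spin susceptibility $\chi$, which falls below its normal value more slowly than in the bulk liquid \cite{Sprague,Barker}.

The function $\chi(T)$ was calculated by Mineev and Krotkov \cite{MK} and by Sharma and Sauls \cite{SS01} for uniformly distributed point impurities. In Ref.~\cite{MK} the slopes of $\chi(T)$ measured at high pressure were found to be about half the calculated ones. This was attributed to the inhomogeneity of aerogel on the scale of the coherence length.

Inhomogeneity has since been treated in two ways. H\"anninen and Thuneberg \cite{HT} solved numerically the model of a spherical cell with a radial impurity profile \cite{Thuneberg}. They obtained the critical temperature, the order parameter and the superfluid density. Sauls and Sharma \cite{SS03} introduced a phenomenological pair-breaking parameter into the homogeneous formulae, and this is how correlations have been included in the analysis of the magnetization and heat capacity \cite{Sauls05,Halperin}. The susceptibility of nonuniform $^3$He-B has also been studied in particular geometries, namely clean films \cite{Nagato09,Mizushima} and a layer of aerogel in contact with the bulk liquid \cite{Higashitani}.

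The aim of this article is to remove the assumption of homogeneity. Our first result, Eq.~(\ref{main}), extends the formula of Ref.~\cite{MK} to any impurity profile at any temperature. It requires the zero-field solution, but no new self-consistent calculation in the field. Our second result, Eqs.~(\ref{bounds}) and (\ref{slope}), concerns the slope at $T_c$ and requires no model of the aerogel at all. Thermodynamics relates this slope to the heat capacity jump through Ginzburg-Landau coefficients \cite{Halperin}, which in aerogel have so far been taken from scattering models. We show that in any nonmagnetic medium the relevant ratio of coefficients is confined to a narrow interval.

Several tools are borrowed. The five-dimensional algebra of triplet pairing is known from Refs.~\cite{Hasegawa,Murakami}. Our null vectors are a linear form of the Riccati amplitudes \cite{Schopohl,Eschrig}. Positivity is used to prove convergence in the spirit of Ref.~\cite{Helton}. Near $T_c$ we employ de Gennes' method of exact eigenstates \cite{deGennes}.

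We first write down the equations and describe their solution in zero field. The third section contains the susceptibility at arbitrary temperature, its behavior near $T_c$, and the Fermi-liquid corrections. The bounds are proved in the Appendix.

\section{Equations}

We put $\hbar=k_B=1$ and denote the Pauli matrices in spin and particle-hole space by $\bs$ and $\tau_{1,2,3}$. In the basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$ the weak-coupling Hamiltonian is
\begin{equation}\label{H}
\hat H=\xi\tau_3+\tau_1\bs\mathbf d-\bs\mathbf h,\qquad d_\alpha=A_{\alpha i}(\mathbf r)\hat k_i ,
\end{equation}
where $\mathbf h=\mu\mathbf B$. By the B-phase we mean a self-consistent state whose order parameter $A_{\alpha i}(\mathbf r)$ is real once a constant phase is removed. It need not be proportional to a rotation matrix, so the distorted states of Ref.~\cite{HT} are included. The dipole energy, exchange scattering and the magnetization of the solid layer on the strands are left out.

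Let $s$ be the coordinate along a straight trajectory with direction $\hat k$. The quasiclassical Green function at the Matsubara frequency $\omega=\pi T(2n+1)>0$ obeys \cite{Serene}
\begin{gather}
v_F\partial_s\hat g+[\hat M,\hat g]=0,\qquad \hat g^2=1,\label{Eil}\\
\hat M=\omega\tau_3+\tau_2\bs\mathbf d-i\tau_3\bs\mathbf h+\hat\Sigma .
\end{gather}
Point impurities of density $n_{\rm imp}(\mathbf r)$ and phase shift $\delta_0$ give $\hat\Sigma=(n_{\rm imp}/\pi N_0)(\av{\hat g}+i\cot\delta_0)^{-1}$. Here $N_0$ is the density of states for one spin and $\av{\ldots}$ is the average over directions. We take the phases $\delta_0$ and $-\delta_0$ to be equally probable. Then
\begin{equation}\label{Sigma}
\hat\Sigma=\frac{\Gamma(\mathbf r)\av{\hat g}}{\cos^2\delta_0+\sin^2\delta_0\av{\hat g}^2},\qquad
\Gamma=\frac{n_{\rm imp}\sin^2\delta_0}{\pi N_0}.
\end{equation}
The Born and unitary limits are not affected by this choice. At intermediate phases it cancels the terms odd in $\delta_0$, which were omitted in Ref.~\cite{MK}. It is natural for aerogel, whose phase shifts are random \cite{HT}. The function $\Gamma(\mathbf r)\geq0$ is arbitrary.

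Without Fermi-liquid interaction the magnetization is
\begin{equation}\label{M}
\mathbf M=\chi_n^0\mathbf B-i\pi\mu N_0T\sum_{n\geq0}\Tr\tau_3\bs\av{\hat g},
\end{equation}
where $\chi^0_n=2\mu^2N_0$.

It is convenient to introduce five anticommuting matrices
\begin{equation}
e_0=\tau_1,\qquad e_\alpha=-i\tau_3\sigma_\alpha\ (\alpha=1,2,3),\qquad e_4=i\tau_2 .
\end{equation}
We call their real combinations $\vs a=a_0e_0+a_\alpha e_\alpha+a_4e_4$ vectors. The scalar product
\begin{equation}
\vs a\cdot\vs b=\tfrac12\{\vs a,\vs b\}=a_0b_0-\mathbf a\mathbf b-a_4b_4
\end{equation}
has the Minkowski signature. A vector with $a_4=0$ will be called a four-vector, and $\check{\vs a}=\vs a-a_4e_4$. Four-vectors with $a_0\geq|\mathbf a|$ form the forward cone. We write $\vs a\preceq\vs b$ when $\vs b-\vs a$ belongs to it.

Since $\tau_3=e_4e_0$ and $\tau_2\sigma_\alpha=e_\alpha e_0$, we have
\begin{equation}
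\hat M=(\omega e_4+d_\alpha e_\alpha)e_0+\vs h+\hat\Sigma,\qquad \vs h=h_\alpha e_\alpha .
\end{equation}
Thus the field is a vector, while the frequency and the order parameter are bivectors, that is, sums of products of two different $e$'s. We shall use the identity
\begin{equation}\label{comm}
[\vs a\vs b,\vs c]=2\vs a(\vs b\cdot\vs c)-2\vs b(\vs a\cdot\vs c).
\end{equation}

\section{Zero magnetic field}

At $\mathbf h=0$ we look for the self-energy in the form
\begin{equation}\label{ansatz}
\omega\tau_3+\hat\Sigma=e_4\vs W(\mathbf r),\qquad \vs W\succeq\omega e_0 ,
\end{equation}
with a four-vector $\vs W$. Its component $W_0$ is the renormalized frequency. The components $\mathbf W$ describe odd-frequency triplet pairing and vanish in a homogeneous medium.

By (\ref{comm}), the equation $v_F\partial_s\vs p+[\hat M,\vs p]=0$ is closed on vectors:
\begin{align}
\tfrac12v_F\partial_sp_0&=-W_0p_4-\mathbf d\mathbf p,\nonumber\\
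\tfrac12v_F\partial_s\mathbf p&=-\mathbf Wp_4-\mathbf dp_0,\label{ode}\\
\tfrac12v_F\partial_sp_4&=-\vs W\cdot\vs p .\nonumber
\end{align}
It conserves scalar products. For a null solution with $p_0>0$ one has $\vs W\cdot\vs p\geq\omega p_0\geq\omega|p_4|$. Hence the condition $p_4<0$ is preserved in the forward direction, and $|p_4|$ grows at least as fast as $e^{2\omega s/v_F}$.

Let $\vs p$ be the null solution with $p_0>0$, $p_4<0$ that vanishes at $s\to-\infty$. Let $\vs q$ be the null solution with $q_0>0$, $q_4>0$ that vanishes at $s\to+\infty$. These correspond to the two stable Riccati amplitudes \cite{Schopohl,Eschrig}. We normalize them by $\vs p\cdot\vs q=2$. The Green function is then
\begin{equation}\label{g0}
\hat g=\tfrac14[\vs q,\vs p]=\tfrac12\vs q\vs p-1 .
\end{equation}
Indeed, a product of solutions is a solution. The relations $\vs p^2=\vs q^2=0$ and $\{\vs p,\vs q\}=4$ give $\hat g^2=1$, and show that $\hat g$ anticommutes with $\vs p$ and $\vs q$.

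Equations (\ref{ode}) are invariant under the simultaneous change of sign of $s$, $\mathbf d$ and $p_4$. Therefore the reversal $\hat k\to-\hat k$ interchanges $\vs p$ and $\vs q$ and changes the sign of their fourth components. In
\[
\hat g=\tfrac14[\check{\vs q},\check{\vs p}]+\tfrac12e_4(q_4\check{\vs p}-p_4\check{\vs q})
\]
the first term is odd under this reversal, and the two parts of the second term go over into each other. We obtain
\begin{equation}\label{G}
\av{\hat g}=e_4\vs G,\qquad \vs G=\av{\,|p_4|\,\check{\vs q}\,}.
\end{equation}
The four-vector $\vs G$ lies strictly inside the forward cone, and $\av{\hat g}^2=\vs G^2$ is a positive number. Equation (\ref{Sigma}) now reproduces the form (\ref{ansatz}) with
\begin{equation}\label{W}
\vs W=\omega e_0+\frac{\Gamma}{Q}\,\vs G,\qquad Q=\cos^2\delta_0+\vs G^2\sin^2\delta_0 .
\end{equation}
Together with the gap equation, Eqs.~(\ref{ode}), (\ref{G}) and (\ref{W}) constitute the zero-field problem, which for a spherical cell was solved in Ref.~\cite{HT}. Below we suppose that a solution with bounded $\vs W$ is given.

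\section{Magnetic susceptibility}

\subsection{Arbitrary temperature}

We begin by showing that the field does not couple linearly to the order parameter. The map
\begin{equation}
\hat X\to-\tau_1\sigma_y\hat X^{\rm T}\sigma_y\tau_1
\end{equation}
leaves all bivectors unchanged and reverses all vectors. It preserves commutators and odd powers of a matrix. Hence it transforms a solution of (\ref{Eil}), (\ref{Sigma}) in the field $\mathbf h$ into a solution in the field $-\mathbf h$. The order parameter is the same even if it is complex, since $\tau_1\sigma_\alpha=-ie_4e_\alpha$ is a bivector too.

Consequently the first-order equations separate. A variation of $A_{\alpha i}$ produces only bivector corrections to $\hat g$, which do not contribute to (\ref{M}). The field produces no bivector correction and does not enter the gap equation. So the order parameter may be kept fixed.

Let the first-order part of $\hat M$ be a four-vector $\vs H(\mathbf r)=\vs h+\hat\Sigma^{(1)}$, as will be confirmed shortly. From (\ref{Eil}), (\ref{comm}) and (\ref{g0}),
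\begin{equation}
v_F\partial_s\hat g^{(1)}+[\hat M^{(0)},\hat g^{(1)}]=\vs q(\vs p\cdot\vs H)-\vs p(\vs q\cdot\vs H),
\end{equation}
and $\hat g^{(1)}$ must anticommute with $\hat g$. Both requirements are met by
\begin{equation}\label{g1}
v_F\hat g^{(1)}=\vs q(s)\!\int_{-\infty}^s\!\vs p\cdot\vs H\,ds'+\vs p(s)\!\int_s^{\infty}\!\vs q\cdot\vs H\,ds'.
\end{equation}
The integrals converge absolutely, because (\ref{ode}) gives $\int_{-\infty}^sp_0\,ds'\leq v_F|p_4(s)|/2\omega$, and similarly for $\vs q$. No solution of the homogeneous equation can be added, since those which anticommute with $\hat g$ are unbounded.

The reversal of $\hat k$ interchanges the two terms of (\ref{g1}) and changes the sign of the fourth component. So the average $\vs m=\av{\hat g^{(1)}}$ is a four-vector, $\vs m=\Pi\vs H$, where
\begin{equation}\label{Pi}
(\Pi\vs H)(\mathbf r)=\frac2{v_F}\Big\langle\check{\vs q}(\mathbf r)\int_0^\infty\!ds\,(\vs p\cdot\vs H)(\mathbf r-s\hat k)\Big\rangle_{\hat k}.
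\end{equation}

To find $\hat\Sigma^{(1)}$ we split $\vs m$ into the part $\vs m_\parallel=\vs G(\vs G\cdot\vs m)/\vs G^2$ and the remainder $\vs m_\perp$. The first anticommutes with $e_4\vs G$ and the second commutes with it. The variation of $\av{\hat g}^2$ is thus $2e_4\vs G\vs m_\perp$, and (\ref{Sigma}) yields $\hat\Sigma^{(1)}=\Lambda\vs m$ with
\begin{equation}\label{Lambda}
\Lambda\vs m=\frac\Gamma Q\left[\vs m_\parallel+\frac{\cos^2\delta_0-\vs G^2\sin^2\delta_0}{Q}\,\vs m_\perp\right].
\end{equation}
This is a four-vector, as assumed. The equations have closed in the form $\vs H=\vs h+\Lambda\Pi\vs H$. Inserting the solution into (\ref{M}) we arrive at
\begin{equation}\label{main}
\frac{\chi^0_{\alpha\beta}}{\chi^0_n}=\delta_{\alpha\beta}-2\pi T\sum_{n\geq0}\sum_{j=0}^\infty\overline{\big[\Pi(\Lambda\Pi)^je_\beta\big]_\alpha},
\end{equation}
where the bar denotes the average over the volume.

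We now prove that the series in $j$ converges for any scattering strength. The operator $\Pi$ preserves the forward cone. Indeed, $\vs p\cdot\vs H\geq0$ for $\vs H\succeq0$, and $\check{\vs q}\succeq0$. The operator $\Lambda$ preserves it as well, since $\vs G$ is timelike and the coefficient of $\vs m_\perp$ in the square brackets lies between $-1$ and $1$.

For $\vs H=\vs W$ the integrand of (\ref{Pi}) is a total derivative, by the last of Eqs.~(\ref{ode}). Comparing with (\ref{G}) and (\ref{W}) we get the identities
\begin{equation}\label{Ward}
\Pi\vs W=\vs G,\qquad \Lambda\Pi\vs W=\vs W-\omega e_0 .
\end{equation}
Put $w=\sup_{\mathbf r}(W_0+|\mathbf W|)$. Then $\vs W\preceq we_0$, and so $\Lambda\Pi\vs W\preceq(1-\omega/w)\vs W$. On the other hand, $\pm e_\beta\preceq e_0\preceq\vs W/\omega$. It follows that
\begin{equation}\label{conv}
\pm\Pi(\Lambda\Pi)^je_\beta\preceq\Big(1-\frac\omega w\Big)^j\frac{\vs G}{\omega}.
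\end{equation}
The series therefore converges geometrically, and (\ref{conv}) bounds the error of truncating it. The same argument shows that the bounded solution $\vs H$ is unique.

For constant $\Gamma$ we have $\vs W=\tilde\omega e_0$ and $\mathbf d^2=\Delta^2$. With $D=\sqrt{\tilde\omega^2+\Delta^2}$ the null solutions are
\[
\vs p,\vs q=e^{\pm2Ds/v_F}\big[e_0\mp(\tilde\omega e_4+d_\alpha e_\alpha)/D\big].
\]
Then $\vs G=\tilde\omega e_0/D$ and $\Pi e_\beta=(\Delta^2/3D^3)e_\beta$, while
\begin{equation}
\Lambda\Pi e_\beta=\frac{\Gamma\Delta^2}{3D}\,\frac{\tilde\omega^2\cos2\delta_0+\Delta^2\cos^2\delta_0}{(\tilde\omega^2+\Delta^2\cos^2\delta_0)^2}\,e_\beta .
\end{equation}
Summing the geometric series in (\ref{main}) gives exactly the formula of Mineev and Krotkov.

In an inhomogeneous medium $\vs H$ acquires a component along $e_0=\tau_1$. This is a singlet anomalous self-energy induced by the field, and it has no counterpart in the homogeneous theory. In the spherical cell of Ref.~\cite{HT} symmetry leaves three functions of the radius at each frequency: this component, and the radial and tangential parts of $\mathbf H$.

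\subsection{Vicinity of the critical temperature}

Here we abandon the impurity model. Let the aerogel be any static spin-independent potential, and let $\xi_j$ be the exact one-particle levels in the volume $\Omega$. The eigenfunctions are chosen real, so the matrix elements $(d_\alpha)_{jl}$ of the order parameter are imaginary. We define $\rho_\alpha(\epsilon)$ by
\begin{multline}
\frac1\Omega\sum_{jl}|(d_\alpha)_{jl}|^2\,\delta\Big(\xi-\frac{\xi_j+\xi_l}2\Big)\delta\Big(\epsilon-\frac{\xi_j-\xi_l}2\Big)\\
=N_0\overline{\Delta^2}\,\rho_\alpha(\epsilon),
\end{multline}
where $\overline{\Delta^2}=\overline{\av{\mathbf d^2}}$. Only the usual quasiclassical assumptions are made. The parameters of the liquid are the same as in the bulk, the relevant $\epsilon$ are small compared with the pairing cutoff, and the left-hand side does not depend on $\xi$ near the Fermi level. The functions $\rho_\alpha$ are even and non-negative. By completeness, $\rho=\sum_\alpha\rho_\alpha$ integrates to unity.

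The free energy density, counted from the normal state, is
\begin{equation}\label{series}
F=\frac{\overline{\Delta^2}}{V_1}+\frac T{2\Omega}\sum_{n=-\infty}^\infty\sum_{k\geq1}\frac{\Tr(\hat G_0\tau_1\bs\mathbf d)^{2k}}{2k}.
\end{equation}
Here $V_1$ is the pairing constant and $\hat G_0=(i\omega-\xi\tau_3+\bs\mathbf h)^{-1}$. We have $\|\hat G_0\|\leq1/|\omega|$. So, with $\Delta_m=\max|\mathbf d|$, the $k$th trace is at most $(\Delta_m/\omega)^{2k-2}\,4\pi N_0\Omega\overline{\Delta^2}/|\omega|$. Each derivative in $h$ or $T$ inserts one more $\hat G_0$. Keeping only $k=1$ is therefore accurate to relative order $\Delta_m^2/T^2$, uniformly in the structure of the medium.

Let $\mathbf h$ be along $z$, and let $\sigma=\pm1$ label the spin. Then $|(d_z)_{jl}|^2$ enters with the denominator $(i\omega+\sigma h-\xi_j)(i\omega+\sigma h+\xi_l)$. For $d_{x,y}$ the denominator is $(i\omega+\sigma h-\xi_j)(i\omega-\sigma h+\xi_l)$, and the field is removed by a shift of $\xi$. Mixed terms vanish because the products of matrix elements are real. We integrate over $\xi$ and eliminate $V_1$ in favor of the bulk critical temperature $T_{c0}$. The result is
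\begin{equation}\label{F2}
\frac{F}{N_0\overline{\Delta^2}}=\ln\frac T{T_{c0}}+\sum_\alpha\int\! d\epsilon\,\rho_\alpha(\epsilon)f\Big(\frac{\epsilon-h\delta_{\alpha z}}{2\pi T}\Big),
\end{equation}
where
\begin{equation}
f(x)={\rm Re}\,\psi(\tfrac12+ix)-\psi(\tfrac12)
\end{equation}
and $\psi$ is the digamma function.

Denote by $\ar{\ldots}$ the average with the weight $\rho$, and put $x=\epsilon/2\pi T$. The equilibrium free energy is stationary under a rescaling of $A_{\alpha i}$. This gives
\begin{equation}\label{gap}
\ar f=\ell\equiv\ln(T_{c0}/T).
\end{equation}
Next we differentiate (\ref{F2}) at fixed $A_{\alpha i}$, once in $T$ and twice in $h$. For the entropy $S$, with $S_n=2\pi^2N_0T/3$, and for $\chi^0=\frac13\chi^0_{\alpha\alpha}$ we find
\begin{align}
1-\frac S{S_n}&=\frac{3\overline{\Delta^2}}{2\pi^2T^2}\ar a,& a&=1-xf',\\
1-\frac{\chi^0}{\chi^0_n}&=\frac{7\zeta(3)\overline{\Delta^2}}{12\pi^2T^2}\ar b,& b&=\frac{f''}{14\zeta(3)} .
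\end{align}
In a macroscopically isotropic aerogel $\chi^0$ is the susceptibility itself.

In a general medium a term linear in $h$ may appear in the fourth order of (\ref{series}). The smallest nonzero stiffness of a minimum that is nondegenerate apart from symmetry is of order $\Delta^2$. Such a term thus displaces $A_{\alpha i}$ by $O(h\Delta)$ and changes $\chi^0$ only by $O(\Delta^4)$.

The amplitude of the order parameter drops out of the ratio:
\begin{equation}\label{ratio}
1-\frac{\chi^0}{\chi^0_n}=\frac{7\zeta(3)}{18}\,\mathcal R\Big(1-\frac S{S_n}\Big),\qquad \mathcal R=\frac{\ar b}{\ar a}.
\end{equation}
All the fourth-order coefficients drop out with it, including their strong-coupling parts.

In the pure liquid $\rho=\delta(\epsilon)$ and $\mathcal R=1$. In aerogel $\rho$ is unknown, but it is a probability distribution obeying (\ref{gap}), and this turns out to be very restrictive. We prove in the Appendix that for $0<\ell\leq\ln\frac32$
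\begin{equation}\label{bounds}
\mathcal R_-\leq\mathcal R\leq\mathcal R_+ ,
\end{equation}
where
\begin{gather}
\mathcal R_-=\frac{b(x_\ell)}{a(x_\ell)},\qquad f(x_\ell)=\ell,\\
\mathcal R_+=1+\max_{x>0}\frac{\ell\,(b-a)}{f-\ell\,(1-a)} .\label{Rplus}
\end{gather}
Both bounds are attained by distributions satisfying (\ref{gap}), so neither can be improved without further information on the medium. We do not claim that these distributions occur in a real aerogel.

Some values are listed in Table~\ref{tab}. The maximum in (\ref{Rplus}) lies near $x=0.8$, where $f=1.657$, $a=-0.170$ and $b=-0.129$. The homogeneous model corresponds to a Lorentzian $\rho$ of half-width $\Gamma$ and gives $\mathcal R=0.96$ at $T_c=0.8T_{c0}$.

\begin{table}[b]
\caption{\label{tab}Bounds on $\mathcal R$ at the transition.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$T_c/T_{c0}$&0.9&0.85&0.8&0.7\\ \hline
$\mathcal R_-$&0.92&0.87&0.81&0.65\\
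$\mathcal R_+$&1.003&1.005&1.007&1.012
\end{tabular}
\end{ruledtabular}
\end{table}

A stronger suppression of $T_c$ can be covered at the price of one assumption. The Fourier transform of $\rho$ is the autocorrelation function of $\mathbf d$ along the motion of a normal quasiparticle. If this function is non-negative and non-increasing, then for any $T_c$
\begin{equation}\label{mono}
0.713\approx\frac6{7\zeta(3)}\leq\mathcal R\leq1 .
\end{equation}

\subsection{Fermi-liquid corrections}

As in Ref.~\cite{MK} we retain only the Landau parameter $F_0^a$. The molecular field $-F_0^a\mathbf M(\mathbf r)/\chi_n^0$ now depends on position. The derivation of (\ref{main}) holds for nonuniform $\vs h$ as well. Without the volume average it defines a real symmetric operator $\hat y$ such that $\mathbf M=\chi_n^0\hat y\mathbf B$. With the interaction included,
\begin{equation}\label{FL}
\frac{\hat\chi}{\chi_n}=\frac{(1+F_0^a)\,\hat y}{1+F_0^a\hat y},\qquad \chi_n=\frac{\chi_n^0}{1+F_0^a}.
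\end{equation}
The measured susceptibility is the expectation value of this operator for a uniform field.

For $F_0^a<0$ the function $y/(1+F_0^ay)$ is convex in the stability region $1+F_0^ay>0$. Jensen's inequality then gives
\begin{equation}
\frac\chi{\chi_n}\geq\frac{(1+F_0^a)\,\chi^0/\chi_n^0}{1+F_0^a\chi^0/\chi_n^0}.
\end{equation}
Thus Leggett's formula \cite{Leggett}, which holds in the homogeneous model, becomes a lower bound. The difference between the two sides is quadratic in $\hat y-1$ and does not affect the slope at $T_c$.

Near the transition $1-S/S_n=(\Delta C/C_n)(1-T/T_c)$, where $\Delta C$ is the heat capacity jump. Combining (\ref{ratio}) and (\ref{FL}) we finally get
\begin{equation}\label{slope}
\left.\frac{d(\chi/\chi_n)}{d(T/T_c)}\right|_{T_c}=\frac{7\zeta(3)}{18}\,\frac{\mathcal R}{1+F_0^a}\,\frac{\Delta C}{C_n}.
\end{equation}
Here $\mathcal R$ obeys (\ref{bounds}) with $\ell=\ln(T_{c0}/T_c)$, and the limit $B\to0$ is taken first. If the transition is rounded, (\ref{ratio}) can be used instead, as long as $\Delta_m\ll T$.

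The critical temperature alone cannot fix the slope. Suppose that large regions with a given $\Gamma$ occupy a fraction $\phi$ of the volume, and that the rest is too dense to be superfluid. Then $T_c$ is that of the homogeneous model, while the slope and the jump are both multiplied by $\phi$.

\section{Conclusions}

We have obtained the susceptibility of $^3$He-B at all temperatures for an arbitrary impurity profile. The order parameter does not respond to the field in first order, the impurity corrections reduce to a linear equation for a real four-vector, and its iteration always converges. To draw $\chi(T)$ for a particular profile one still needs the zero-field solution, which in general must be found numerically. This has not been done here.

Near $T_c$ no such input is needed. At $T_c=0.8T_{c0}$ the heat capacity jump determines the slope of the susceptibility to within about $\pm11\%$, for scatterers of any shape, strength and arrangement. Hence no nonmagnetic model of aerogel can halve the slope without reducing the jump by a comparable factor.

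A reduced jump is indeed observed. Choi {\it et al.} \cite{Choi} found $\Delta C/C_n=0.92$ in aerogel at 20 bar, against 1.82 in the bulk. Taking $F_0^a=-\frac34$ and, for illustration, $T_c=0.8T_{c0}$, we obtain from (\ref{slope}) a slope between 1.40 and 1.73. The same relation gives 3.4 for the bulk liquid. At this $T_c$ the homogeneous model gives from 1.95 in the unitary limit to 2.31 in the Born limit.

The measured jump thus accounts for part of the discrepancy noted in Ref.~\cite{MK}, though not for the whole factor of two. The magnetic and calorimetric data come from different samples and pressures, so this comparison is not conclusive. Measurement of both quantities on one sample would test (\ref{slope}) without adjustable parameters. A violation could not be ascribed to the geometry of the aerogel. It would point to an effect left out here, such as exchange scattering.

\appendix
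\section{Bounds on the ratio $\mathcal R$}

Put $\nu=n+\frac12$, $z_n=x^2/(\nu^2+x^2)$, $z=z_0$, and $\kappa=7\zeta(3)=\sum_{n\geq0}\nu^{-3}\approx8.4144$. The series for the digamma function gives
\begin{gather}
f=\sum_{n\geq0}\frac{z_n}\nu,\qquad a=1-\sum_{n\geq0}\frac2\nu z_n(1-z_n),\\
b=\frac1\kappa\sum_{n\geq0}\frac{P(z_n)}{\nu^3},\qquad P(z)=(1-z)^2(1-4z).
\end{gather}
On $[0,1]$ one has $-\frac14\leq P\leq1$. Also
\begin{equation}\label{aa}
1-2f\leq a\leq(1-2z)^2 ,
\end{equation}
so that $\ar a\geq1-2\ell>0$. In terms of $z$ we have $z_n=z/y$, where $y=c-(c-1)z$ and $c=4\nu^2$.

The function $f$ increases with $z$ and exceeds $0.418>\ln\frac32$ at $z=\frac15$. Hence the value $z_\ell$ corresponding to $x_\ell$ is less than $\frac15$. For $0<z\leq\frac15$ we keep the terms $n=0$ exactly. In the others we use $0<P\leq1$ and $z_n\leq x^2/\nu^2$, with $x^2\leq z/3.2$. This gives
\begin{gather*}
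0<b\leq1-5.70z+8.56z^2-3.80z^3,\\
a\geq1-4.26z+4z^2>0 .
\end{gather*}
It follows that $a-b\geq1.44z-4.56z^2>0$ and
\[
(1.12-2.5z)a-b\geq0.12-1.572z+5.33z^2>0 ,
\]
where the last trinomial has a negative discriminant. Thus
\begin{equation}\label{rr}
0<b/a<\min(1,\,1.12-2.5z),\qquad 0<z\leq\tfrac15 .
\end{equation}

\subsection{Upper bound}

By (\ref{aa}) the denominator in (\ref{Rplus}) is at least $(1-2\ell)f>0$. The numerator is negative for $0<z\leq\frac15$. At large $x$ it is positive and tends to zero, because $a\simeq-1/(12x^2)$ and $b\simeq-1/(2\kappa x^2)$. So the maximum is reached at a point $x_*$ with $f(x_*)>\ell$.

By the definition of $\mathcal R_+$,
\begin{equation}
\ell(b-a)\leq(\mathcal R_+-1)(f-\ell+\ell a)
\end{equation}
for all $x$. Averaging and using (\ref{gap}) we get $\ar b\leq\mathcal R_+\ar a$. Equality holds when the weight $\ell/f(x_*)$ is placed at $\pm x_*$ and the rest at $x=0$.

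\subsection{Lower bound}

Let $r=\mathcal R_-$ and consider
\begin{equation}
\Phi=b-ra+\lambda(f-\ell).
\end{equation}
This function vanishes at $z_\ell$, and we choose $\lambda$ so that $d\Phi/dz$ vanishes there too. We shall show that $\Phi\geq0$ everywhere. Averaging then gives $\ar b\geq r\ar a$, with equality when $\rho$ is concentrated at $\pm x_\ell$.

Up to a constant, $\Phi=\sum_n\varphi_n$, where
\begin{equation}
\nu\varphi_n=\frac{P(z_n)}{\kappa\nu^2}+2rz_n(1-z_n)+\lambda z_n .
\end{equation}
We first estimate $\lambda$. Since $P'(z)=-6(1-z)(1-2z)\leq0$ for $z\leq\frac12$, the stationarity condition gives, at $z=z_\ell$,
\begin{equation}
\lambda(2+\eta)\geq4(1-2z)\Big[\frac{12}\kappa(1-z)-r\Big]-2r\eta ,
\end{equation}
where
\[
\eta=\sum_{n\geq1}\frac1\nu\frac{dz_n}{dz}\leq\frac{\kappa-8}{4(1-z)^2}<0.162 .
\]
By (\ref{rr}) the right-hand side of the first inequality exceeds
\[
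4(1-2z)(0.306+1.07z)-0.324\,(1.12-2.5z).
\]
This expression is concave and is larger than $0.86$ at $z=0$ and at $z=\frac15$. Hence $\lambda>0.39$.

For $z\leq\frac12$ every $\varphi_n(z)$ lies above its tangent at $z_\ell$. Indeed, for $n=0$ the difference is
\[
(z-z_\ell)^2\Big[\frac8\kappa(9-8z_\ell-4z)-4r\Big]\geq0 .
\]
For $n\geq1$ we use $dz_n/dz=c/y^2$ and $c/y=1+(c-1)z_n$ to obtain
\begin{align}
\frac{\nu y^3}c\frac{d^2\varphi_n}{dz^2}={}&\frac{P''(z_n)}{\kappa\nu^2}\,[1+(c-1)z_n]\nonumber\\
&+2(c-1)\Big[\lambda+\frac{P'(z_n)}{\kappa\nu^2}\Big]\nonumber\\
&+4r\,[(c-1)(1-3z_n)-1].
\end{align}
Here $c\geq9$, $z_n\leq0.1$, $P''>0$ and $|P'|/(\kappa\nu^2)<0.32<\lambda$. All three terms are positive, so $\varphi_n$ is convex. The tangents add up to the tangent of $\Phi$, which is zero. Therefore $\Phi\geq0$ for $z\leq\frac12$.

For $z\geq\frac12$ put $t=2z-1$. Then $b\geq-\frac14$ and $f-\ell\geq2z+\frac23z_1-\ell>0.66+t$. If $t\leq\frac13$, Eq.~(\ref{aa}) gives
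\[
\Phi>-\tfrac14-t^2+0.39\,(0.66+t)>0 .
\]

It remains to consider $t\geq\frac13$, that is, $x^2\geq\frac12$. The function $J(\nu)=2\nu x^2/(\nu^2+x^2)^2$ has unit integral over $\nu>0$, and $a=1-\sum_nJ(n+\frac12)$. Thus $a$ is the error of the midpoint rule:
\[
a=\int_0^\infty K(\nu)J''(\nu)\,d\nu,\qquad K=\tfrac12\,{\rm dist}(\nu,\mathbb Z)^2\leq\tfrac18 .
\]
Since $J''>0$ only for $\nu>x$, we get $a\leq-J'(x)/8=1/(16x^2)\leq\frac18$. Consequently
\[
\Phi>-\tfrac14-\tfrac18+0.39\times0.99>0 ,
\]
which completes the proof.

\subsection{Monotonic decay of correlations}

The normalized autocorrelation function of $\mathbf d$ at the time $u/2\pi T$ is $\mathcal C(u)=\ar{\cos2xu}$. We start from the representation $f=\int_0^\infty du\,(1-\cos2xu)/\sinh u$. Differentiating it, and integrating by parts in the case of $a$, we find
\begin{align}
\ar a&=\int_0^\infty\frac{u\coth u-1}{\sinh u}\,\mathcal C(u)\,du,\\
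\ar b&=\frac2\kappa\int_0^\infty\frac{u^2}{\sinh u}\,\mathcal C(u)\,du .
\end{align}
For $\mathcal C\geq0$ the ratio $\mathcal R$ is therefore a weighted mean of $(2/\kappa)u^2/(u\coth u-1)$. This function increases from the value $6/\kappa$, because
\[
\frac{u\coth u-1}{u^2}=\sum_{k\geq1}\frac2{u^2+\pi^2k^2}.
\]
That proves the left inequality in (\ref{mono}). If $\mathcal C$ is also non-increasing, Chebyshev's integral inequality shows that the mean does not exceed its value for $\mathcal C\equiv1$, which is unity.

\end{document}
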